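# The intersection time of a finite Markov chain, up to universal constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peres, Sauerwald, Sousi and Stauffer bounded the intersection time of two independent copies of a Markov chain from below by the hitting time of large sets. They also found its order for trees and for transitive reversible chains. We find its order for every finite irreducible chain: its square is comparable to the value of an explicit matrix game built from hitting times. We prove a companion formula for stationary starting points, and both formulas extend to $k$ chains. As consequences, the stationary intersection time is stable under bounded changes of conductances, and the spectral formula for transitive chains extends to nonreversible chains and to perturbations that destroy transitivity.

## 1. Introduction

Let $P$ be an irreducible transition matrix on a finite set $V$, $|V|\ge2$, with stationary law $\pi$. We assume neither laziness nor reversibility. Let $\tau_B$ be the hitting time of $B$, and write $X[u]=\{X_n:0\le n\le u\}$ for real $u\ge0$. For independent copies $X^1,\dots,X^k$ of the chain, put

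$$\tau^{(k)}=\min\{n\ge0: X^1[n]\cap\dots\cap X^k[n]\ne\varnothing\},$$

$$t_k=\max_{x_1,\dots,x_k}\mathbb E_{x_1,\dots,x_k}\tau^{(k)},\qquad s_k=\mathbb E_{\pi,\dots,\pi}\tau^{(k)}.$$

The *intersection time* is $t_I=t_2$, and its stationary version is $s_I=s_2$. Let

$$t_H=\max\{\mathbb E_x\tau_B:\ x\in V,\ \pi(B)\ge1/8\},\qquad Q=\sum_j\sigma_j^{-2},$$

where the $\sigma_j$ are the nonzero singular values of $I-P$ on $L^2(\pi)$. For reversible chains, $Q=\sum_{j\ge2}(1-\lambda_j)^{-2}$. The symbols $\lesssim$ and $\asymp$ hide universal constants, unless a subscript shows a dependence.

### Previous results

Peres, Sauerwald, Sousi and Stauffer [12] proved that

$$t_H\lesssim t_I\tag{1.1}$$

for all lazy chains. For lazy reversible chains $t_H\asymp t_{\rm mix}$ [11, 13], so $t_{\rm mix}\lesssim t_I$. They obtained the order of $t_I$ for three classes of lazy chains: it is $t_{\rm mix}$ on trees, $\sqrt{|V|}$ on regular expanders, and $\sqrt Q$ for transitive reversible chains.

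Ben-Hamou, Oliveira and Peres [3] proved $t_I\lesssim t_{\rm rel}^{3/4}\sqrt{m/d}$ for the lazy walk on a graph with $m$ edges and minimum degree $d$. Hermon [7] sharpened the relation between mixing and intersection for transitive reversible chains to $t_{\rm unif}\lesssim t_{\rm rel}\log(1+\sqrt Q/t_{\rm rel})$.

Intersection *probabilities* of general chains were estimated up to constants by Fitzsimmons and Salisbury [5, 14]; see also Lyons, Peres and Schramm [10]. To my knowledge, no two-sided formula for $t_I$ or $s_I$ was known for general chains, even reversible ones.

### New results

Define the centred hitting times

$$g(x,y)=\mathbb E_\pi\tau_y-\mathbb E_x\tau_y .$$

With $\mu$ ranging over probability measures on $V$, set

$$W_k=\min_\mu\max_{x\in V}\Big(\sum_y\mu(y)|g(x,y)|^k\Big)^{1/k},\qquad
R_k=\min_\mu\Big(\sum_{x,y}\mu(x)\mu(y)|g(x,y)|^k\Big)^{1/k}.$$

**Theorem 1.** *For every finite irreducible chain and every integer $k\ge2$,*

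$$t_k\asymp_k W_k\asymp_k t_H+s_k\qquad\text{and}\qquad s_k\asymp_k R_k .$$

*Moreover $t_H\asymp W_1$. In particular,*

$$t_I^2\asymp\min_\mu\max_x\sum_y\mu(y)\big(\mathbb E_x\tau_y-\mathbb E_\pi\tau_y\big)^2 .$$

Thus (1.1) corresponds to the inequality $W_1\le W_2$, and replacing $W_1$ by $W_2$ gives a bound that is sharp for every chain. Since $W_2^2$ is the value of a matrix game, one linear program computes $t_I$ within a universal factor. The results of [12] for trees and for transitive chains correspond to two choices of $\mu$: the point mass at a central vertex, and $\pi$.

The formula for $s_k$ needs more than an estimate of intersection probabilities, because the mean can be dominated by rare events. For example, take the two-state chain with $P(1,0)=\varepsilon^2$ and $P(0,1)=\varepsilon^3$. Two stationary copies intersect at time $0$ with probability $1-O(\varepsilon)$, yet $s_I\asymp\varepsilon^{-1}$ and $t_I\asymp\varepsilon^{-2}$.

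The extra ingredient is an average-case version of (1.1). By Lemma 5 below, (1.1) says that $\max_x\sum_y\pi(y)|g(x,y)|\lesssim t_I$. Both sides can be averaged.

**Theorem 2.** *For every finite irreducible chain, $\sum_{x,y}\pi(x)\pi(y)|g(x,y)|\lesssim s_I$.*

These results give a comparison principle. Write $\mathcal E(f)=\langle f,(I-P)f\rangle_\pi$. Primes refer to a second irreducible chain $P'$ on $V$.

**Theorem 3.** *Let $P$ be reversible and $P'$ arbitrary. If $\mathcal E\le\alpha\mathcal E'$ and $\pi'\le\beta\pi$, then $s_I(P')\lesssim\alpha\beta^2s_I(P)$.*

So on any finite network, multiplying the conductances by bounded factors changes $s_I$ by a bounded factor. The same statement is false for the total variation and uniform mixing times [4, 6].

**Corollary 4.**

(a) *Every chain satisfies $s_I\lesssim\sqrt Q$ and $t_I\lesssim t_H+\sqrt Q$.*

(b) *Every transitive chain, reversible or not, satisfies $t_I\asymp s_I\asymp\sqrt Q$. More generally, for $k\ge2$ and any state $o$,*

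$$t_k\asymp_k s_k\asymp_k\Big(\frac1{|V|}\sum_y|g(o,y)|^k\Big)^{1/k}.$$

(c) *Let $P$ be transitive and reversible. Let $P'$ be reversible, with $\kappa^{-1}\mathcal E\le\mathcal E'\le\kappa\mathcal E$ and $\kappa^{-1}\pi\le\pi'\le\kappa\pi$. Then $t_I(P')\asymp_\kappa\sqrt{Q(P)}\asymp_\kappa\sqrt{Q(P')}$.*

Section 8 gives an example in which the optimisation over $\mu$ is needed.

The proofs are self-contained. Two methods are borrowed. Section 3 adapts the second-moment computation of Le Gall and Rosen [9], also used in [3, 10, 12]. Steps 1 and 2 of Section 5 are the Fitzsimmons–Salisbury converse to the second-moment method, in essentially the form given in [10].

## 2. Preliminaries

Write $L=I-P$, $h_B(x)=\mathbb E_x\tau_B$ and $\operatorname{osc}f=\max f-\min f$. Let $\|\cdot\|_{k,\mu}$ be the norm of $L^k(\mu)$. For a stopping time $T$ of finite mean, Dynkin's formula reads

$$f(x)=\mathbb E_xf(X_T)+\mathbb E_x\sum_{n<T}Lf(X_n).\tag{2.1}$$

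We have $Lh_B\le1$. Since $P(f-a)^+\ge\max(Pf-a,0)$,

$$Lf\le1\quad\Longrightarrow\quad L(f-a)^+\le\mathbf 1_{\{f>a\}}.\tag{2.2}$$

The mean return time to $y$ is $1/\pi(y)$. Hence $Lg(\cdot,y)=\mathbf 1_y/\pi(y)-1$. Also $\pi(g(\cdot,y))=0$. So the operator $G\psi(x)=\sum_yg(x,y)\psi(y)\pi(y)$ kills constants and inverts $L$ on mean-zero functions. Computing its Hilbert–Schmidt norm gives

$$Q=\sum_{x,y}\pi(x)\pi(y)g(x,y)^2.\tag{2.3}$$

Let $\ell_T(y)=\pi(y)^{-1}\#\{0\le n<T:X_n=y\}$. Applying (2.1) to $g(\cdot,y)$ gives

$$\mathbb E_x\ell_T(y)=\mathbb E_xT+g(x,y)-\mathbb E_xg(X_T,y).\tag{2.4}$$

In particular,

$$h_B(x)=\mathbb E_xg(X_{\tau_B},y)-g(x,y)\qquad(y\in B).\tag{2.5}$$

Integrating over $y\in B$ against any probability measure $\mu$, we get

$$\mu(B)\,h_B(x)\le2\max_z\|g(z,\cdot)\|_{1,\mu}.\tag{2.6}$$

The union bound gives $\mathbb P_\pi(\tau_y\ge n)\ge(1-n\pi(y))^+$. By convexity, $\frac12+\sum_{n\ge1}(1-np)^+\ge\int_0^\infty(1-up)^+du=1/(2p)$. Therefore

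$$1/\pi(y)\le2g(y,y)+1.\tag{2.7}$$

Finally, define

$$\mathcal F=\{f:\pi f=0,\ |Lf|\le1\},\qquad\varphi(x)=\max_{f\in\mathcal F}f(x),\qquad\Phi=\max_x\varphi(x).$$

The set $\mathcal F$ is compact and symmetric, so $|f|\le\varphi$ for $f\in\mathcal F$. Each such $f$ satisfies $f\le1+Pf\le1+P\varphi$, so $L\varphi\le1$.

Comparisons between mixing parameters and $\max_x\|g(x,\cdot)\|_{1,\pi}$ go back to [1, 2]. The next lemma records what we need, including a short proof of (1.1).

**Lemma 5.** *We have $\varphi(x)\le\|g(x,\cdot)\|_{1,\pi}\le2\varphi(x)$ for all $x$. Also $\Phi\asymp t_H\asymp W_1$ and $\Phi\le4t_I$.*

*Proof.* If $f\in\mathcal F$, then $f=GLf$. If $|\psi|\le1$, then $G\psi/2\in\mathcal F$. This proves the first assertion. Taking $\mu=\pi$ now gives $W_1\le2\Phi$ and, by (2.6), $t_H\le32\Phi$.

Let $f\in\mathcal F$, and let $m$ be a median of $f$ under a probability measure $\mu$. Apply (2.1) at the hitting times of $\{f\le m\}$ and $\{f\ge m\}$. This gives

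$$\max f\le\operatorname{osc}f\le2\max\{h_B(x):x\in V,\ \mu(B)\ge1/2\}.$$

With $\mu=\pi$ we get $\Phi\le2t_H$. With $\mu$ optimal for $W_1$, (2.6) gives $\Phi\le8W_1$.

For the last assertion, start independent chains $X$ and $Y$ at a maximiser $x$ and a minimiser $y$ of $f$. Put $c=(f(x)+f(y))/2$ and

$$\sigma=\min\{n:f(X_n)\le c\text{ or }f(Y_n)\ge c\}.$$

Then $\sigma\le\tau^{(2)}$. The variables $f(x)-f(X_\sigma)$ and $f(Y_\sigma)-f(y)$ are nonnegative, and their sum is at least $\frac12\operatorname{osc}f$. By (2.1) in the joint filtration, each has mean at most $\mathbb E\sigma$. Hence $\operatorname{osc}f\le4t_I$. ∎

## 3. Upper bounds

**Proposition 6.** *Let $k\ge2$, and let $\mu$ be a probability measure with support $A$. Suppose that $\|g(x,\cdot)\|_{k,\mu}\le r$ for all $x\in A$. Then there is a constant $C_k$, depending only on $k$, such that for all $x_1,\dots,x_k\in V$,*

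$$\mathbb E_{x_1,\dots,x_k}\tau^{(k)}\le\sum_ih_A(x_i)+C_kr.$$

*Proof.* By first running each chain until it hits $A$, we may assume that all $x_i\in A$. The hypothesis gives $\mu(y)|g(x,y)|\le r$ for $x\in A$ and all $y$. So (2.7) gives

$$w(y):=\mu(y)/\pi(y)\le2r+\mu(y)\qquad(y\in V).\tag{3.1}$$

Suppose first that $r<1/4$. Averaging (3.1) under $\pi$ shows that some $v$ has $\mu(v)>1/2$. For $x\in A$ we then have $\mathbb E_x\tau_v=g(v,v)-g(x,v)\le4r<1$. Hence $A=\{v\}$ and $\tau^{(k)}=0$.

Now let $r\ge1/4$, so that $w\le6r$. We stop each chain using the clock $w$. Put $b=30kr$ and

$$T=\min\Big\{n:\sum_{j=0}^nw(X_j)>b\Big\},\qquad u(x,y)=\mathbb E_x\ell_T(y).$$

Then $T$ has finite mean, $X_T\in A$, and

$$\int\ell_T\,d\mu=\sum_{j<T}w(X_j)\in[b-6r,b].$$

For $x\in A$, (2.4) gives $\|u(x,\cdot)-\mathbb E_xT\|_{k,\mu}\le2r$. Integrating against $\mu$ shows that $|\mathbb E_xT-b|\le8r$. Therefore

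$$\|u(x,\cdot)-b\|_{k,\mu}\le10r=b/(3k)\qquad(x\in A).\tag{3.2}$$

Since $w\ge0$, we have $T\le n+T\circ\theta_n$, where $\theta_n$ is the time shift. The Markov property at the earlier of two visits therefore gives

$$\mathbb E_x[\ell_T(y)\ell_T(z)]\le u(x,y)u(y,z)+u(x,z)u(z,y).$$

For $x\in A$, (3.2) shows that the right side has norm at most $2(b+10r)^2$ in $L^k(\mu\otimes\mu)$.

Stop each $X^i$ at its own time $T_i$, and let $J=\int\prod_i\ell^i_{T_i}(y)\,\mu(dy)$. Expand $\prod_iu(x_i,y)$ around $b^k$. Hölder's inequality gives

$$\mathbb EJ\ge2b^k-(b+10r)^k\ge(2-e^{1/3})b^k\ge0.6\,b^k.$$

Independence and Hölder's inequality also give

$$\mathbb EJ^2\le2^k(b+10r)^{2k}\le2^{k+1}b^{2k}.$$

So $\mathbb P(J>0)\ge(\mathbb EJ)^2/\mathbb EJ^2\ge2^{-k-3}$. On this event the $k$ stopped paths have a common point.

Each stopped chain is again in $A$, so we can repeat the experiment until it succeeds. The expected number of rounds is at most $2^{k+3}$. Given the earlier rounds, the $k$ path segments in a round have expected total length at most $k(b+8r)$. Hence $\mathbb E\tau^{(k)}\le2^{k+3}k(30k+8)r$. ∎

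**Corollary 7.** *For $k\ge2$, we have $t_k\lesssim_kW_k$ and $s_k\lesssim_kR_k$.*

*Proof.* For the first bound, take $\mu$ optimal for $W_k$. Then $h_A\le2W_k$ by (2.6), and Proposition 6 applies.

For the second we use the following observation.

> **Trimming.** Suppose a kernel $F$ has norm at most $\rho$ in $L^k(\nu\otimes\nu)$. Let $A=\{x\in\operatorname{supp}\nu:\|F(x,\cdot)\|_{k,\nu}^k\le2\rho^k\}$. By Markov's inequality, $\nu(A)\ge1/2$. So $\mu=\nu(\cdot\mid A)$ satisfies $\|F(x,\cdot)\|_{k,\mu}\le4^{1/k}\rho\le2\rho$ for all $x\in A$.

Trim a minimiser for $R_k$. Proposition 6 then applies with $r=2R_k$. Averaging (2.5) over $x\sim\pi$ and $y\sim\mu$ gives $\pi h_A\le r$, and the bound follows. ∎

## 4. Proof of Theorem 2

In this section $s=s_I>0$ and $\tau=\tau^{(2)}$. We first bound the rate at which a stationary chain crosses between two level sets.

**Lemma 8.** *Suppose $Lf\le1$, $a<b$ and $u>0$. Under $\mathbb P_\pi$, each of the events*

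$$\Big\{f(X_0)\le a,\ \max_{X[u]}f\ge b\Big\},\qquad\Big\{f(X_0)\ge b,\ \min_{X[u]}f\le a\Big\}$$

*has probability at most $u\,\pi(f>a)/(b-a)$.*

*Proof.* We may assume that $\{f\le a\}$ and $\{f\ge b\}$ are nonempty. Extend $X$ to a stationary chain indexed by $\mathbb Z$. Let $\chi_n=1$ if the last visit to the union of these two sets, at or before time $n$, was to $\{f\ge b\}$. Otherwise let $\chi_n=0$. By stationarity,

$$q:=\mathbb P(\chi_0=0,\chi_1=1)=\mathbb P(\chi_0=1,\chi_1=0).$$

Each event in the lemma has probability at most $uq$, by a union bound.

Let $h=(f-a)^+$. If $\chi_1-\chi_0=1$, then $h(X_1)\ge b-a$. If $\chi_1-\chi_0=-1$, then $h(X_1)=0$. Stationarity, the Markov property and (2.2) now give

$$(b-a)q\le\mathbb E[(\chi_1-\chi_0)h(X_1)]=\mathbb E[\chi_0(h(X_0)-h(X_1))]=\mathbb E[\chi_0\,Lh(X_0)]\le\pi(f>a).\qquad∎$$

In particular, if $Lf\le1$ and $\pi(f\le m)\ge1/2$, then

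$$\mathbb P_\pi\big(f<m+4u\text{ on }X[u]\big)\ge\tfrac12-\tfrac18=\tfrac38.\tag{4.1}$$

**Lemma 9.** *If $\pi(B)\ge1/2$, then $\pi h_B\le43s$.*

*Proof.* Let $h=h_B$, and let $X,Y$ be independent stationary chains. If $h<4u$ on $X[u]$ and $h>4u$ on $Y[u]$, then $\tau>u$. Apply (4.1) with $m=0$ to $X$, and Lemma 8 with levels $4u$ and $8u$ to $Y$. We get

$$\mathbb P_{\pi,\pi}(\tau>u)\ge\tfrac38\Big(\pi(h\ge8u)-\tfrac14\pi(h>4u)\Big).$$

Integrating over $u>0$ gives $s\ge\frac38\big(\frac18-\frac1{16}\big)\pi h=\frac3{128}\pi h$. ∎

By Lemma 5, the next proposition implies Theorem 2.

**Proposition 10.** *We have $\pi\varphi\le4214\,s$.*

*Proof.* **Step 1: contraction on a large set.** Let $B_0=\{x:\mathbb E_{x,\pi}\tau\le4s\}$. By Markov's inequality, $\pi(B_0)\ge3/4$.

Suppose $|Lf|\le1$. Let $m$ be a $\pi$-median of $f$, let $u=43s$, and let $\sigma$ be the hitting time of $\{f<m+4u\}$. For $x\in B_0$, (4.1) and independence give

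$$\tfrac38\,\mathbb P_x(\sigma>u)\le\mathbb P_{x,\pi}(\tau>u)\le4/43.$$

So $\mathbb P_x(\sigma>u)\le1/4$. Formula (2.1) at time $\sigma\wedge\lfloor u\rfloor$ yields

$$f(x)\le m+5u+\tfrac14(\max f-m).$$

Adding the corresponding bound for $-f$ at another point of $B_0$, we obtain

$$\operatorname{osc}_{B_0}f\le430s+\tfrac14\operatorname{osc}f.$$

Let $N=\lceil1720s\rceil$ and $K=\frac1N\sum_{n<N}P^n$. If $0\le\psi\le1$, then $f=NK\psi$ satisfies $|Lf|=|\psi-P^N\psi|\le1$ and $\operatorname{osc}f\le N$. Applying the last display and rescaling, we find that for every function $\psi$,

$$\operatorname{osc}_{B_0}K\psi\le\tfrac12\operatorname{osc}\psi.\tag{4.2}$$

**Step 2: a large subset to which the chain returns quickly.** Define

$$B_{j+1}=\{x\in B_0:Kh_{B_j}(x)\le172s\}.$$

If $\pi(B_j)\ge1/2$, then $\pi(Kh_{B_j})\le43s$ by Lemma 9, and so $\pi(B_{j+1})\ge\frac34-\frac14=\frac12$. Shrinking a set increases its hitting time, so the sets $B_j$ decrease, by induction. They stabilise at a set $B\subseteq B_0$ with

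$$\pi(B)\ge1/2\qquad\text{and}\qquad Kh_B\le172s\ \text{ on }B.$$

**Step 3: conclusion.** Let $f\in\mathcal F$, $M=\operatorname{osc}_Bf$ and $\tilde f(x)=\mathbb E_xf(X_{\tau_B})$. Then $\operatorname{osc}\tilde f=M$. By (2.1),

$$|f-\tilde f|\le h_B,\qquad|f-Kf|\le(N-1)/2\le860s.$$

Hence $|f-K\tilde f|\le1032s$ on $B$. By (4.2), $M\le2064s+M/2$, so $M\le4128s$. For every $x\in V$,

$$f(x)=f(x)-\pi f\le4128s+h_B(x)+\pi h_B.$$

The set $B$ does not depend on $f$. Maximise over $f\in\mathcal F$, average over $x\sim\pi$, and apply Lemma 9. ∎

## 5. Constructing the measure

**Proposition 11.** *Let $k\ge2$ and $t\ge1$ be integers, and let $S\subseteq V$. Suppose that, for $k$ independent stationary chains, the event*

$$\mathcal I=\{S\cap X^1[t-1]\cap\dots\cap X^k[t-1]\ne\varnothing\}$$

*has probability $p\ge1/4$. Then there is a probability measure $\mu$ on $S$ such that*

$$\|g(x,\cdot)\|_{k,\mu}\le577\,(t+\varphi(x))\qquad\text{for all }x\in V.$$

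*Proof.* **Step 1: a maximal inequality.** For $\mathbf n\in\{0,\dots,t-1\}^k$, let $\mathcal G_{\mathbf n}=\sigma(X^1_{n_1},\dots,X^k_{n_k})$. We claim that every nonnegative function $Z$ of the paths satisfies

$$\Big\|\max_{\mathbf n}\mathbb E[Z\mid\mathcal G_{\mathbf n}]\Big\|_2\le4^k\|Z\|_2.\tag{5.1}$$

Let $U^i_m$ be conditional expectation given $(X^i_j)_{j\le m}$ and the entire paths of the other chains. Define $\hat U^i_m$ in the same way with $j\ge m$. By the Markov property, $\hat U^i_mU^i_m$ is conditional expectation given $X^i_m$ and the other paths. By independence,

$$\mathbb E[\,\cdot\mid\mathcal G_{\mathbf n}]=\prod_i\hat U^i_{n_i}U^i_{n_i}.$$

These operators preserve order. So the maximum in (5.1) is bounded by a composition of the $2k$ maximal operators $\max_mU^i_m$ and $\max_m\hat U^i_m$, applied to $Z$. By Doob's inequality, each increases the $L^2$ norm by a factor of at most $2$. This proves (5.1).

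**Step 2: a weighted count of intersections.** On $\mathcal I$, let $\mathbf N$ be the lexicographically first $\mathbf n$ with $X^1_{n_1}=\dots=X^k_{n_k}\in S$. Off $\mathcal I$, set $\mathbf N=\infty$. Put

$$m_{\mathbf n}(y)=\mathbb P(\mathbf N=\mathbf n,\ X^1_{n_1}=y),\qquad\nu=\frac1p\sum_{\mathbf n}m_{\mathbf n}.$$

Then $\nu$ is a probability measure on $S$. For $\mathbf a\in\mathbb Z_{\ge0}^k$, let

$$Z_{\mathbf a}=\sum_{\mathbf n}\sum_ym_{\mathbf n}(y)\prod_{i=1}^k\frac{\mathbf 1\{X^i_{n_i+a_i}=y\}}{\pi(y)}.$$

Then $Z_{\mathbf 0}=\sum_{\mathbf n}\mathbb P(\mathbf N=\mathbf n\mid\mathcal G_{\mathbf n})$. By Cauchy–Schwarz and (5.1),

$$\mathbb EZ_{\mathbf 0}^2=\sum_{\mathbf n}\mathbb E\big[\mathbf 1\{\mathbf N=\mathbf n\}\,\mathbb E[Z_{\mathbf 0}\mid\mathcal G_{\mathbf n}]\big]\le\sqrt p\;4^k\|Z_{\mathbf 0}\|_2.$$

The chains are independent and stationary, so all $Z_{\mathbf a}$ have the same law. Thus $\|Z_{\mathbf a}\|_2\le4^k\sqrt p$ for every $\mathbf a$.

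**Step 3: averaging over shifts.** Let

$$\ell^i(y)=\pi(y)^{-1}\#\{t\le j<3t:X^i_j=y\},\qquad J=\int\prod_i\ell^i(y)\,\nu(dy).$$

For each $\mathbf n$, every point of $\{t,\dots,3t-1\}^k$ equals $\mathbf n+\mathbf a$ for some $\mathbf a\in\{0,\dots,3t-1\}^k$. Summing over these $\mathbf a$ gives $pJ\le\sum_{\mathbf a}Z_{\mathbf a}$. Hence

$$\mathbb EJ^2\le(12t)^{2k}/p\le4(12t)^{2k}.$$

Write $u_n(x,y)=\mathbb E_x\ell_n(y)$. Counting only the pairs of times $(j,j+d)$ with $t\le j<2t$ and $0\le d<t$, we get $\mathbb E[\ell^i(y)\ell^i(z)]\ge t\,u_t(y,z)$. So

$$t^k\iint u_t(y,z)^k\,\nu(dy)\,\nu(dz)\le\mathbb EJ^2.$$

It follows that $u_t$ has norm at most $288t$ in $L^k(\nu\otimes\nu)$.

Trimming gives a probability measure $\mu$ with support $A\subseteq S$ such that

$$\|u_t(x,\cdot)\|_{k,\mu}\le576t\tag{5.2}$$

for $x\in A$. For any $x\in V$ and $y\in A$, the strong Markov property gives $u_t(x,y)\le\mathbb E_xu_t(X_{\tau_A},y)$. By Minkowski's inequality, (5.2) therefore holds for all $x\in V$.

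**Step 4: passing from $u_t$ to $g$.** Let $\|\psi\|_{k/(k-1),\mu}\le1$, and put $F(x)=\int g(x,y)\psi(y)\,\mu(dy)$. Then $\pi F=0$. For $0\le n\le t$, we have $0\le u_n\le u_t$, so (2.4) and (5.2) give

$$|F(x)-P^nF(x)|\le\|u_n(x,\cdot)-n\|_{k,\mu}\le577t.$$

Let $f=\frac1t\sum_{n<t}P^nF$. Then

$$|F-f|\le577t,\qquad\pi f=0,\qquad|Lf|=|F-P^tF|/t\le577.$$

So $f/577\in\mathcal F$, and $|F(x)|\le577(t+\varphi(x))$. Taking the supremum over $\psi$ finishes the proof. ∎

## 6. Proof of Theorem 1

Set

$$t=\lceil2s_k\rceil,\qquad\lambda=4(\pi\varphi+t),\qquad S=\{\varphi\le\lambda\}.$$

For stationary chains, $\mathbb P(\tau^{(k)}\le t-1)\ge1/2$ by Markov's inequality. Since $L\varphi\le1$, the process $\varphi(X^1_n)+n$ is a nonnegative submartingale. Doob's inequality gives

$$\mathbb P\big(X^1[t-1]\not\subseteq S\big)\le(\pi\varphi+t)/\lambda=1/4.$$

So Proposition 11 applies. Its measure is supported in $S$, and therefore

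$$W_k\le577(t+\Phi),\qquad R_k\le577(t+\lambda).\tag{6.1}$$

**Worst-case starting points.** We have $t_H\ge1$, because $|V|\ge2$. Combining Corollary 7, (6.1) and Lemma 5,

$$t_k\lesssim_kW_k\lesssim s_k+t_H\lesssim s_k+t_2\le2t_k.$$

**Stationary starting points.** Corollary 7 gives $s_k\lesssim_kR_k$. Proposition 10 gives $\pi\varphi\lesssim s_2\le s_k$, so $R_k\lesssim s_k+1$ by (6.1). This proves $R_k\lesssim s_k$ when $s_k\ge1/2$.

If $s_k<1/2$, then

$$1-\max_v\pi(v)\le\mathbb P_{\pi,\pi}(X^1_0\ne X^2_0)\le s_2<1/2.$$

So some $v$ has $\pi(v)>1/2$. Taking $\mu=\delta_v$ and using Lemma 9, we get $R_k\le\mathbb E_\pi\tau_v\le43s_k$.

The remaining assertion, $t_H\asymp W_1$, is part of Lemma 5. ∎

## 7. Comparison and spectral formulas

### Proof of Theorem 3

For signed measures $\nu,\eta$, write $g(x,\eta)=\sum_yg(x,y)\eta(y)$ and $g(\nu,\eta)=\sum_x\nu(x)g(x,\eta)$. We use the same notation for other kernels.

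The function $F=g(\cdot,\nu)$ satisfies $\langle f,LF\rangle_\pi=\nu(f-\pi f)$ for all $f$. In particular, $\mathcal E(F)=g(\nu,\nu)$. Since $P$ is reversible, $g$ is symmetric and positive semidefinite, and Cauchy–Schwarz gives

$$\big(\nu(f-\pi f)\big)^2\le g(\nu,\nu)\,\mathcal E(f).\tag{7.1}$$

Put $c=g(\pi',\pi')$ and $\Gamma(x,y)=2\alpha(g(x,y)+c)$. By Theorem 2 and $\pi'\le\beta\pi$,

$$0\le c\lesssim\beta^2s_I(P).$$

Now $\nu(f-\pi'f)=\nu(f-\pi f)-\nu(V)\,\pi'(f-\pi f)$. Applying (7.1) to both terms gives

$$\big(\nu(f-\pi'f)\big)^2\le\Gamma(\nu,\nu)\,\mathcal E'(f).\tag{7.2}$$

Take $f=g'(\cdot,\eta)$. Then $\pi'f=0$ and $\mathcal E'(f)=\eta(f)$; these identities do not use reversibility. Inequality (7.2) with $\nu=\eta$ gives $\mathcal E'(f)\le\Gamma(\eta,\eta)$. A second application of (7.2) gives

$$g'(\nu,\eta)^2\le\Gamma(\nu,\nu)\,\Gamma(\eta,\eta).\tag{7.3}$$

Let $\mu$ be optimal for $R_2(P)$, and define the matrices

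$$M_{xy}=\sqrt{\mu(x)\mu(y)}\,g'(x,y),\qquad\Lambda_{xy}=\sqrt{\mu(x)\mu(y)}\,\Gamma(x,y).$$

The matrix $\Lambda$ is positive semidefinite. By (7.3), $M=\Lambda^{1/2}U\Lambda^{1/2}$ for some $U$ of operator norm at most $1$. In an orthonormal eigenbasis of $\Lambda$, with eigenvalues $\gamma_i$,

$$\|M\|_{\rm HS}^2=\sum_{i,j}\gamma_i\gamma_jU_{ij}^2\le\sum_{i,j}\frac{\gamma_i^2+\gamma_j^2}2\,U_{ij}^2\le\|\Lambda\|_{\rm HS}^2.$$

Hence $R_2(P')\le\|\Lambda\|_{\rm HS}\le2\alpha(R_2(P)+c)$. Since $\beta\ge1$, Theorem 1 finishes the proof. ∎

### Proof of Corollary 4

**(a)** Taking $\mu=\pi$ and using (2.3) gives $R_2\le\sqrt Q$. Apply Theorem 1.

**(b)** By transitivity $\pi$ is uniform, and all row and column averages of the matrix $(|g(x,y)|^k)$ equal one number $\rho$. For every $\mu$, the average over $x$ of $\|g(x,\cdot)\|_{k,\mu}^k$ is therefore $\rho$. For $\mu=\pi$, each term equals $\rho$. Thus $W_k^k=\rho$, and $\rho=Q$ when $k=2$.

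Transitivity also makes $\varphi$ constant. So $t_H\asymp\Phi=\pi\varphi\lesssim s_2\le s_k$ by Proposition 10. Theorem 1 now gives both assertions.

**(c)** Write $Q=Q(P)$. The Dirichlet forms and the variances of the two chains are comparable, so $Q(P')\asymp_\kappa Q$ by the min–max principle. Theorem 3, applied in both directions, and part (b) give $s_I(P')\asymp_\kappa\sqrt Q$. By Theorem 1, it remains to show that $t_H(P')\lesssim_\kappa\sqrt Q$. We use a Nash inequality and the classical level-set truncation of Stampacchia (see [8]). All norms below refer to $\pi$.

Let $\pi'(B)\ge1/8$, and let $h$ be the mean hitting time of $B$ for $P'$. For $0\le a<\max h$, put $f=(h-a)^+$. Since $f$ vanishes on $B$,

$$\operatorname{Var}_\pi f\ge\pi(B)\|f\|_2^2\ge\|f\|_2^2/(8\kappa).$$

By (2.2) for $P'$, we have $\mathcal E(f)\le\kappa\,\pi'f\le\kappa^2\|f\|_1$. By transitivity, $\|g(x,\cdot)\|_2=\sqrt Q$ for every $x$. So (7.1) with $\nu=f\pi$ gives

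$$(\operatorname{Var}_\pi f)^2\le\langle f,Gf\rangle_\pi\,\mathcal E(f)\le\kappa^2\sqrt Q\,\|f\|_1^2\,\|f\|_2.$$

Thus $\|f\|_2^3\le D\|f\|_1^2$, where $D=64\kappa^4\sqrt Q$. Combining this with $\|f\|_1\le\|f\|_2\,\pi(h>a)^{1/2}$, we get

$$m(a):=\|(h-a)^+\|_1\le D\,\pi(h>a)^{3/2}.$$

The function $m$ is piecewise linear, with slope $-\pi(h>a)$. So $m^{1/3}$ decreases at rate at least $\frac13D^{-2/3}$ on $[0,\max h)$. Since $m(0)\le D$, it follows that $\max h\le3D$. ∎

## 8. An example

Attach $n$ leaves to each vertex of the complete graph $K_n$, and run simple random walk. Averaged over its first four steps, the law of the walk dominates a fixed multiple of $\pi$, from any start. So $t_H\asymp1$, and (1.1) gives only a constant lower bound.

The two classical choices of $\mu$ give upper bounds of order at least $n$. For $\mu=\pi$, this is because $Q\ge(|V|-1)/4\gtrsim n^2$. For a point mass at $v$, it is because $g(v,v)\gtrsim n$ by (2.7).

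Take instead $\mu$ uniform on the clique, and let $\bar x$ be the clique vertex nearest to $x$. A one-step calculation shows that the mean hitting time between distinct clique vertices is $3n-1$. Hence, for $y$ in the clique,

$$g(x,y)=(3n-1)\mathbf 1\{\bar x=y\}+O(1).$$

So $W_2\lesssim\sqrt n$. Conversely, $\mathbb P_{\pi,\pi}(\tau^{(2)}<t)\le t^2\sum_y\pi(y)^2\lesssim t^2/n$. Thus $t_I\asymp\sqrt n$, and this choice of $\mu$ attains the correct order.
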